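\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theo]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\B}{\mathfrak B}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\partial}
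\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Instantons on multi-Taub-NUT Spaces with Arbitrary Holonomy:\\ Completeness and Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bow construction gives a bijection onto all finite action unitary instantons on a multi-Taub-NUT space, with no hypothesis on the holonomy at infinity. Its differential is an isomorphism onto the $L^2$ harmonic one-forms and multiplies lengths by exactly $2\pi$. The result includes calorons with arbitrary holonomy and implies the corresponding theorem for monopoles with arbitrary symmetry breaking.
\end{abstract}

\tableofcontents

\section{Introduction}

The transforms of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM} and of Nahm \cite{Nahm} trade the anti-self-duality equations for matrix equations or ordinary differential equations. On each base space one wants to know that the transform is a bijection and that it preserves the natural hyperk\"ahler metrics. Both facts were established for $SU(2)$ monopoles in \cite{Hit,Nak}, for four-tori in \cite{BvB}, and for ALE spaces in \cite{KN}. Bijectivity was proved for monopoles with maximal symmetry breaking in \cite{HM}, and for calorons with generic holonomy in \cite{Nye,CH,Tak}.

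On the multi-Taub-NUT space $\mathrm{TN}_k$ the transform is the bow construction of Cherkis \cite{Che}. Cherkis, Larra\'in-Hubach and Stern \cite{CLS1,CLS2,CLS3} proved that it is a bijection, and an isometry up to scale, for instantons with \emph{generic asymptotic holonomy}. This means that the eigenvalues of the holonomy around the circle fiber have distinct limits at infinity. It excludes, for example, every nonabelian instanton whose holonomy tends to the identity.

Less is known without this hypothesis. Cherkis and Stern \cite{CS} proved that every instanton on $\mathrm{TN}_k$ has quadratic curvature decay and is asymptotically a sum of abelian ones. For monopoles with arbitrary symmetry breaking, Mendizabal \cite{Men} constructed hyperk\"ahler moduli spaces. Charbonneau and Nagy \cite{CN} constructed such monopoles from Nahm data with reducible poles and announced a study of the converse. Here we remove the hypothesis from the whole correspondence.

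\begin{theo}\label{main}
Let $k\ge0$. Fix a bow for $\mathrm{TN}_k$ with marked points $P\subset\IR/\ell\IZ$, and a finite set $\Lambda\subset\IR/\ell\IZ$ disjoint from $P$.
\begin{enumerate}
\item[(a)] The Up and Down transforms are mutually inverse bijections between isomorphism classes of nondegenerate bow solutions (Def.~\ref{bow} and Sec.~\ref{bowdirac}) and isomorphism classes of instantons whose asymptotic holonomy has all its eigenvalues in $\exp(2\pi\ii\Lambda/\ell)$.
\item[(b)] The multiplicity of $\exp(2\pi\ii\lambda/\ell)$ is $\dim W_\lambda$ plus the number of irreducible $\mathfrak{su}(2)$-summands in the two terminating spaces at $\lambda$.
\item[(c)] At every nondegenerate bow solution, the differential of the Up transform is a quaternion-linear isomorphism from the tangent space $T_\B$ of Sec.~\ref{isometry} onto the space of all $L^2$ solutions of $d_A^*\alpha=d_A^+\alpha=0$. It multiplies norms by $2\pi$.
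\end{enumerate}
\end{theo}

Every instanton has an asymptotic holonomy (Lemma~\ref{gap}), and $P$ can be chosen freely, so the theorem covers all instantons. For multiplicity one the bow solutions are those of \cite{CLS2,CLS3}. Part (a) is Theorems~\ref{complete} and~\ref{unique}, part (b) follows from Proposition~\ref{asym}, and part (c) is Theorem~\ref{isom}. Monopoles are treated in Corollary~\ref{mono}. We state the isometry on tangent spaces and do not discuss charts, or how strata with different poles fit together. We do not treat ALF spaces of dihedral type.

The algebraic identities we use descend from \cite{CG,Nak,CLS3}. What changes is the analysis at $\Lambda$, where the Dirac operator is not Fredholm. In \cite{CLS3} this analysis rests on expansions of the connection and of harmonic spinors. We use a positivity property instead: a double commutator of the Green's operator is a \emph{positive measure} in the bow parameter (Lemma~\ref{positive}). Its density gives solutions of the bow Dirac equation and its atoms give the fundamental data. This needs only finite action. In particular we do not use \cite{CS}, whose quadratic decay estimate follows again from Proposition~\ref{up} and Theorem~\ref{complete}.

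\section{Setup}

\subsection{The multi-Taub-NUT Space}
Let $M=\mathrm{TN}_k$, with metric $V|dx|^2+\varpi^2/V$, where
\[
V=\ell+\sum_{\sigma=1}^k\frac1{2t_\sigma},\quad t_\sigma=|x-\nu_\sigma|,\quad \varpi=d\tau+\omega,\quad d\omega=*dV,\quad\tau\in\IR/2\pi\IZ .
\]
The points $\nu_\sigma\in\IR^3$ are distinct, and $M^\circ$ is their complement in $M$. For $k=0$ we have $M=\IR^3\times S^1$. A point of $M$ and its image in $\IR^3$ are denoted by the same letter, and $r=|x|$ and $|x-y|$ are measured in $\IR^3$. Repeated indices $a,b\in\{0,1,2,3\}$, $j\in\{1,2,3\}$ and $A\in\{1,2\}$ are summed.

Let $Z_0=V\p_\tau$ and let $Z_j$ be the horizontal lift of $\p/\p x_j$. These fields are orthogonal, have length $\sqrt V$, and preserve $\mu=\mathrm{dvol}/V$. All $L^2$ norms and integral kernels on $M$ refer to $\mu$. For a one-form $\alpha$ we put $\alpha_a=\alpha(Z_a)$, so that $\int\sum|\alpha_a|^2\mu$ is the square of its usual $L^2$ norm.

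Write $\nabla_a=\nabla_{Z_a}$. Since $[Z_0,Z_1]=[Z_2,Z_3]$ and cyclically, a connection is anti-self-dual, in the orientation of \cite{CLS3}, exactly when
\begin{equation}\label{asd}
[\nabla_0,\nabla_1]=[\nabla_2,\nabla_3]\quad\text{and cyclically}.
\end{equation}
An \emph{instanton} is a Hermitian bundle $\E$ with an anti-self-dual unitary connection $A$ whose curvature is square integrable.

\subsection{Dirac Operators and Tautological Bundles}
Let $I_0=1,I_1,I_2,I_3$ be the quaternion units acting on the space $S=\IC^2$ of columns. On the space $\cS=S^*$ of rows they act by $\e_aU=UI_a^\dagger$. Appendix~\ref{quat} fixes the remaining notation, including charge conjugation $z\mapsto z^c$. Trivialize the positive spinors by parallel sections, and the negative spinors by Clifford multiplication with $\varpi/V$. The Dirac operator of an instanton then becomes
\[
D=I_a\nabla_a,\qquad D^\dagger=-I_a^\dagger\nabla_a,\qquad D^\dagger D=L:=-\nabla_a\nabla_a=V\nabla^*\nabla .
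\]

Test sections are smooth with compact support in $M^\circ$. Let $\dot H^1$ be their completion in the norm $\|\nabla\phi\|$. It contains $C_c^\infty(M)$, because points have zero capacity, and Hardy's inequality on $\IR^3$ gives $\|\phi/|x-y|\|\le2\|\nabla\phi\|$ for every $y$. Thus $L$ has an inverse $G:\dot H^{-1}\to\dot H^1$, and $\Pi=1-DGD^\dagger$ is the orthogonal projection onto $\Ker_{L^2}D^\dagger$.

The kernel $G(x,y)$ has leading singularity $(4\pi^2\mathrm{dist}(x,y)^2)^{-1}$. By Kato's inequality it is dominated by the scalar Green's function. The latter has fiber average $(8\pi^2|x-y|)^{-1}$, and so is $O(1/r)$ for bounded $y$.

Let $\eta_R=\eta(r/R)$, where $\eta$ is a nonincreasing cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $\int r^{-1}L\eta_R\,\mu=8\pi^2$. Integrating against $\eta_R$ shows, for a smooth function $f$ on $M$, that
\begin{equation}\label{flux}
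Lf\ge0\ \text{ and }\ rf\to c\qquad\Longrightarrow\qquad\int Lf\,\mu=8\pi^2c .
\end{equation}

The \emph{bow} is the circle $\IR/\ell\IZ$ cut at $k$ points $P=\{p_\sigma\}$, with an edge joining each pair $p_\sigma-,p_\sigma+$. We use the tautological line bundles $\R_s$ on $M$, indexed by the points $s$ of the bow \cite[Secs.~2.3, 2.4 and App.~B]{CLS3}. They are instantons with curvature $O(r^{-2})$, and their holonomy around distant fibers tends to $e^{-2\pi\ii s/\ell}$. Within an interval the bundle is fixed and $\p_s\nabla_a=\ii\delta_{a0}$. For each edge there is a smooth section $b=b_\sigma$ of $\Hom(\R_{p+},S\otimes\R_{p-})$ such that, with the index $\sigma$ omitted,
\begin{equation}\label{b}
bb^\dagger=t+\ii I_j(x_j-\nu_j),\qquad\nabla_ab=-\frac{\ii}{2t}I_a^\dagger b,\qquad I_a^\dagger\nabla_a\frac bt=0 .
\end{equation}
For $k=0$, the gauge transformation $e^{\ii\tau}$ identifies $\R_{s+\ell}$ with $\R_s$. We write $D_s,L_s,G_s,\Pi_s$ for the operators of $\E\otimes\R_s$.

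\begin{lemma}\label{gap}
For any instanton, the eigenvalues of the holonomy around the fiber over $x$ converge as $x\to\infty$. Write the set of limits as $\exp(2\pi\ii\Lambda(\E)/\ell)$. For $s\notin\Lambda(\E)$, the operator $G_s$ is bounded on $L^2$ and its kernel decays exponentially. The spaces $\Ker_{L^2}D_s^\dagger$ then consist of exponentially decaying spinors and form a smooth bundle of finite rank.
\end{lemma}
\begin{proof}
By $\epsilon$-regularity the curvature $F$ tends to zero at infinity \cite[Sec.~3]{CLS1}. The trace $f$ of any power of the holonomy satisfies $|df|\le C\int_{\rm fiber}|F|$, so $df\in L^2\cap L^\infty$ outside a ball of $\IR^3$. By Sobolev's inequality, $f$ differs from a constant by an $L^6$ function. That function is Lipschitz and hence tends to zero. This proves the first claim.

For $s\notin\Lambda(\E)$, the operator $\nabla_0$ is uniformly invertible on distant fibers. Together with Hardy's inequality this gives $L_s\ge c>0$. Moreover $D_sD_s^\dagger=L_s+2I_j[\nabla_0,\nabla_j]$, and the last term is of first order with coefficients tending to zero. So $D_s$ is a smooth family of injective Fredholm operators. The same estimates hold after conjugation by $e^{\delta r}$ for small $\delta$, which gives the decay.
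\end{proof}

\subsection{Bow Solutions}
The following definition is that of \cite{CLS2}, except at $\Lambda$. There we allow reducible poles on both sides together with fundamental data, as \cite{CN} do for monopoles. For $Y\in\End(S\otimes E)$ let $\im Y=Y-\frac12\tr_SY$.

\begin{define}\label{bow}
A \emph{bow solution} $\B$ consists of the following data.
\begin{enumerate}
\item[(i)] A Hermitian bundle $E$ over the bow with $\Lambda$ removed, whose rank may depend on the component, with a unitary connection $\nabla_s$ and Hermitian endomorphisms $T_j$. With $T_0=\ii\nabla_s$, they satisfy Nahm's equations $[T_0,T_1]=[T_2,T_3]$ and cyclically.
\item[(ii)] For each edge, a map $B\in\Hom(E_{p+},S\otimes E_{p-})$ with
\[
\im BB^\dagger=\ii I_j(T_j(p-)-\nu_j),\qquad\im B^cB^{c\dagger}=-\ii I_j(T_j(p+)-\nu_j).
\]
\end{enumerate}
Parallel transport defines limiting fibers $E_{\lambda\pm}$ at each $\lambda\in\Lambda$. By Lemma~\ref{pole}, Nahm's equations force, in a parallel frame on either side,
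\begin{equation}\label{poles}
T_j=-\frac{\ii\rho_j^{\lambda\pm}}{2(s-\lambda)}+O(1),\qquad[\rho_1,\rho_2]=2\rho_3\ \text{ and cyclically}.
\end{equation}
\begin{enumerate}
\item[(iii)] For each $\lambda\in\Lambda$, finite dimensional Hermitian spaces $E_\lambda$ and $W_\lambda$, isometric embeddings $E_\lambda\to E_{\lambda\pm}$ with image annihilated by $\rho^{\lambda\pm}$, and a map $Q\in\Hom(W_\lambda,S\otimes E_\lambda)$ with
\[
\im QQ^\dagger=\ii I_j\big(T_j(\lambda-)-T_j(\lambda+)\big).
\]
Here $T_j(\lambda\pm)$ are the limits of the compressions of $T_j$ to $E_\lambda$.
\end{enumerate}
The complements $E_{\lambda\pm}\ominus E_\lambda$ are the \emph{terminating spaces}. An isomorphism consists of unitary maps of $E$, $E_\lambda$ and $W_\lambda$ intertwining all the data.
\end{define}

The limits in (iii) exist because, by Nahm's equations, the compressions have bounded derivative. We write $J=Q^c\in\Hom(E_\lambda,S\otimes W_\lambda)$.

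\subsection{The Bow Dirac Operator}\label{bowdirac}
We treat intervals and edges together. Put $X_0=\ii\p_s$ and $X_j=x_j$, so that $[\nabla_a,X_b]=\delta_{ab}$. A \emph{column} $\xi$ is one of the two columns of the matrix $X_aI_a^\dagger$ on an interval, or one of $b,b^c$ on an edge. In both cases the second column is the conjugate of the first. By \eqref{b},
\begin{equation}\label{column}
[\nabla_a,\xi]=I_a^\dagger\xi',\qquad I_a^\dagger\nabla_a\xi'=0,
\end{equation}
where $\xi'$ is $\epsilon_1$, $\epsilon_2$, $-\ii b/2t$ or $\ii b^c/2t$ respectively. Let $\Xi$ denote the corresponding column of $T_aI_a^\dagger$, or $B$, or $B^c$.

For $x\in M$, let $H_x$ be the space of $H^1$ sections $u(s)\in\Hom(\R_s|_x,E_s)$ with $u(\lambda+)=u(\lambda-)\in E_\lambda$ for all $\lambda$. By Hardy's inequality, $T_ju\in L^2$. Define $\D=\D_x:\cS\otimes H_x\to\cH_x$ by
\[
(\D U)_\xi=\Xi^AU_A-U_A\xi^A,\qquad(\D U)_\lambda=J^AU_A(\lambda).
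\]
For example, $(\D U)_b=B^AU_A(p+)-U_A(p-)b^A$. The two components on an interval form the row
\[
\ii(\nabla_s+\Theta)U,\qquad\Theta=-\ii\e_j(T_j-x_j).
\]
The Hilbert space $\cH_x$ is the sum of the $L^2$ rows on the intervals, the spaces $\Hom(\R_{p\pm}|_x,E_{p\mp})$, and the spaces $\Hom(\R_\lambda|_x,W_\lambda)$. The connections of the $\R_s$ make $H$ and $\cH$ anti-self-dual bundles over $M$. By \eqref{column},
\begin{equation}\label{beta}
\nabla_a\D=-\beta\e_a,\quad(\nabla_a\beta)\e_a=0,\qquad\text{where }(\beta U)_\xi=U\xi',\ \ (\beta U)_\lambda=0 .
\end{equation}

Adjoints such as $\D^\dagger$ take values in the dual of $\cS\otimes H$. An element $Y\in\Ker\D^\dagger$ satisfies $\nabla_sY=\Theta Y$ on the intervals. Its $E_\lambda$-component jumps by $\ii J^{A\dagger}Y_\lambda$ at $\lambda$, and at an edge
\begin{equation}\label{edge}
\ii Y_A(p-)=B^{cA\dagger}Y_{b^c}-Y_bb^{A\dagger},\qquad-\ii Y_A(p+)=B^{A\dagger}Y_b-Y_{b^c}b^{cA\dagger}.
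\end{equation}

Let $\cL:H\to H^*$ be the operator of the quadratic form
\[
q_x(u)=\int\Big(|\nabla_su|^2+\sum_j|(T_j-x_j)u|^2\Big)ds+\frac12\sum_{\xi=b_\sigma,b_\sigma^c}|\Xi u-u\xi|^2+\frac12\sum_\lambda|Ju(\lambda)|^2 .
\]
On an interval, $|\D U|^2=|\nabla_sU|^2+\la U,(\Theta^2-\nabla_s\Theta)U\ra+\p_s\la U,\Theta U\ra$. The poles contribute no boundary term, since the terminating part of $U$ is $o(|s-\lambda|^{1/2})$. Expanding the other components with \eqref{conj} gives
\begin{equation}\label{weitz}
\D^\dagger\D=\cL+\e_j\mathfrak m_j .
\end{equation}
Here $\mathfrak m_j$ is an $\End E$-valued function plus point masses at $p_\sigma\pm$ and $\lambda$, and these are the defects in the equations (i)--(iii). So $\D^\dagger\D=\cL$ for a bow solution. We call $\B$ \emph{nondegenerate} if $q_x$ is positive definite for every $x\in M$.

\section{Up Transform}

Let $\B$ be nondegenerate. Since $H$ embeds compactly in $L^2$, the form $q_x$ is coercive. So $\G=\cL^{-1}$ exists, it commutes with the $\e_a$, and $\cP=1-\D\G\D^\dagger$ is a smooth family of projections. Its image $\E=\Ker\D^\dagger$ has finite rank, being defined by an ordinary differential equation. We let $\Up(\B)$ be $\E$ with the connection $\cP\nabla$. Put
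\[
v=\frac1{4\pi}(\text{inclusion}):\E\to\cH,\qquad\Psi=4\G\beta^\dagger v:\E\to\cS\otimes H,\qquad\mathfrak b=\tr_\cS\beta^\dagger\cP\beta .
\]

\subsection{Curvature and Harmonic Spinors}

\begin{prop}\label{up}
$\Up(\B)$ is an instanton with curvature $O(r^{-2})$, and
\begin{gather}
4\nabla_av=\D\e_a^\dagger\Psi,\label{star}\\
\e_a^\dagger\nabla_a\Psi=0,\qquad Lv=\beta\Psi,\label{harm}\\
L\G=4\G\mathfrak b\G.\label{osborn}
\end{gather}
For every $s$, including $s\in\Lambda$, the map $\psi(s)=\Psi(\cdot,s)^\dagger$ embeds $E_s$ isometrically in $\Ker_{L^2}D_s^\dagger$. Moreover $|\Psi(x,s)|\le C\sqrt V(1+r)^{-3/2}$.
\end{prop}
\begin{proof}
Hardy's inequality gives $r\|u\|\le\|(T-x)u\|+C\|u\|+C\|\nabla_su\|$. So for large $r$,
\begin{equation}\label{coercive}
r^2\|u\|^2+r\sup|u|^2\le Cq_x(u),\qquad\text{and hence}\qquad\|\beta\G\beta^\dagger\|\le Cr^{-2}.
\end{equation}
This implies the bound on $\Psi$. Differentiating $\D^\dagger v=0$ gives $\nabla_av=\D\G\e_a^\dagger\beta^\dagger v$, which is \eqref{star}. In particular $\|\nabla\cP\|=O(1/r)$. The curvature is
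\[
F_{ab}=\cP F^\cH_{ab}\cP+\cP\beta(\e_a\G\e_b^\dagger-\e_b\G\e_a^\dagger)\beta^\dagger\cP .
\]
It is anti-self-dual because $\G$ commutes with the $\e_a$, and it is $O(r^{-2})$.

Apply \eqref{asd} to $v$ and substitute \eqref{star}. The terms containing $\nabla\D$ cancel, leaving $\D\e_1^\dagger(\e_a^\dagger\nabla_a\Psi)=0$. Since $\D$ is injective, this is the first equation of \eqref{harm}. The second follows by differentiating \eqref{star}.

Write $\mathsf N=\D^\dagger\beta=\mathsf N_a\e_a^\dagger$, with components $\mathsf N_a$ acting trivially on $\cS$. Each $\nabla_a\cL=-\e_a^\dagger\mathsf N^\dagger-\mathsf N\e_a$ commutes with the quaternions. Hence the $\mathsf N_a$ are Hermitian and $\nabla_a\cL=-2\mathsf N_a$. By \eqref{beta} and \eqref{fierz}, $L\cL=-4\tr_\cS\beta^\dagger\beta$. Therefore
\[
L\G=4\G(\tr_\cS\beta^\dagger\beta)\G-8\G\mathsf N_a\G\mathsf N_a\G .
\]
Since $2\mathsf N_a\G\mathsf N_a=\tr_\cS\beta^\dagger(1-\cP)\beta$, this is \eqref{osborn}. On the diagonal it reads $L\G(s,s)=4\pi^2\psi(s)^\dagger\psi(s)$. By \eqref{harm} and \eqref{flux}, it remains to show that
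\begin{equation}\label{diag}
r\,\G(s,s)\to\tfrac12\qquad(r\to\infty).
\end{equation}
Now $\la e,\G(s,s)e\ra=\sup_u|\la e,u(s)\ra|^2/q_x(u)$. By \eqref{coercive}, deleting $T,B,J$ from $q_x$ near $s$ causes a relative error $O(r^{-1/2})$. For $s=\lambda$ we apply this only to the $E_\lambda$-component, on which the pole vanishes. What remains is $\int(|\nabla_su|^2+r^2|u|^2)$ on a two-sided neighborhood of $s$, or on a one-sided neighborhood of $p\pm$ with $t|u(p\pm)|^2$ added. In both cases the minimum for given $u(s)$ is $(2r+o(r))|u(s)|^2$, and a cutoff of $e^{-r|s'-s|}u(s)$ attains it to this accuracy.
\end{proof}

\subsection{Behavior at Infinity}

\begin{lemma}\label{conc}
Let $\B$ be any bow solution and let $Y\in\Ker\D_x^\dagger$ be a unit vector, with $r$ large. Outside any fixed neighborhood of $\Lambda$, the interval and edge components of $Y$ are $O(r^{-N})$ for all $N$. Near $\lambda$, the $E_\lambda$-component of $Y$ has $L^2$ norm $O(r^{-1/4})$. If $\Lambda=\emptyset$, then $\Ker\D_x^\dagger=0$ for large $r$.
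\end{lemma}
\begin{proof}
Let $\Gamma=\ii\e_jx_j/r$, a Hermitian involution, and let $m(s)=\la Y,\Gamma Y\ra$. Away from $\Lambda$ we have $\Theta=r\Gamma+O(1)$, so $m'=(2r+O(1))|Y|^2$. By \eqref{b}, the rows $b^\dagger$ and $b^{c\dagger}$ have norm $\sqrt{2t}$ and are eigenvectors of $\Gamma$ with eigenvalues $-1$ and $+1$, up to relative errors $O(1/r)$. So \eqref{edge} gives
\[
m(p+)-m(p-)=(2r+O(\sqrt r))(|Y_b|^2+|Y_{b^c}|^2).
\]
Let $f$ be a smooth function on the circle that vanishes near $\Lambda$. Integrating $f^2dm$ by parts yields $r\|fY\|^2\le C\int|ff'||Y|^2ds$. Iteration gives the first claim in $L^2$, and the differential equation makes it pointwise. Taking $f=1$ gives the last claim.

Let $Y^0$ be the $E_\lambda$-component and $m_0=\la Y^0,\Gamma Y^0\ra$. Then $\nabla_sY^0=r\Gamma Y^0+O(|Y|)$. Hence $|Y^0|^2\le Cr$ and $m_0'=2r|Y^0|^2+O(|Y|^2)$. The jump of $Y^0$ at $\lambda$ is $O(1)$, so that of $m_0$ is $O(\sqrt r)$. Integration gives $r\|Y^0\|^2=O(\sqrt r)$.
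\end{proof}

Put $z=r|s-\lambda|$ and $\Theta_0=-\frac12\e_j\rho_j$. On the terminating space at $\lambda\pm$, the rescaled model for $\D$ is $\mathbf d=\p_z\pm\Gamma+\Theta_0/z$, acting on $H_0^1(0,\infty)$. The computations leading to \eqref{weitz} and \eqref{coercive} give $\|\mathbf dU\|\ge c\|U\|_{H^1}$. The cokernel of $\mathbf d$ consists of the $L^2$ solutions of $y'=(\pm\Gamma+\Theta_0/z)y$.

On an irreducible summand of dimension $m$ this cokernel is a line. Indeed, $\Theta_0$ has eigenvalues $\frac{m-1}2$ and $-\frac{m+1}2$, and the equation preserves the weight spaces for rotation about $x$. The two extreme weight spaces give the solutions $z^{(m-1)/2}e^{-z}$ and $z^{(m-1)/2}e^{z}$. Every other weight space is two dimensional, and in a suitable basis the coefficient matrix is real symmetric with trace $-1/z$. An $L^2$ solution $(y_1,y_2)$ there would give an element $z(-y_2,y_1)$ of $\Ker\mathbf d=0$.

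Let $\mathcal K_x\subset\cH_x$ be spanned by the $W_\lambda$ and by the model solutions $z^{(m-1)/2}e^{-z}$, one for each irreducible summand, cut off at a fixed distance from $\lambda$.

\begin{prop}\label{asym}
As $x\to\infty$, the difference between $\cP$ and the projection onto $\mathcal K_x$ tends to zero. We have $\Lambda(\E)\subset\Lambda$. The holonomy eigenvalues of $\E\otimes\R_\lambda$ that tend to $1$ are
\[
\exp\big(\pi\ii m/\ell r+o(1/r)\big).
\]
Here $m$ runs over the dimensions of the irreducible summands terminating at $\lambda+$, the negatives of those at $\lambda-$, and $0$ taken $\dim W_\lambda$ times.
\end{prop}
\begin{proof}
For a unit vector $Y\in\mathcal K_x$, equations \eqref{poles} and \eqref{coercive} give $|\la\D U,Y\ra|\le Cr^{-1/2}\|\D U\|$. So $\|(1-\cP)Y\|=O(r^{-1/2})$. Conversely, by Lemma~\ref{conc} a unit vector of $\E_x$ is within $o(1)$ of the sum of its $W$-components and its cut-off terminating parts. After rescaling, each such part $y$ satisfies $\|\mathbf d^\dagger y\|=O(1/r)$. Since $\mathbf d$ is bounded below, $y$ is within $O(1/r)$ of the cokernel. This proves the first claim.

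Let $\mathbf h$ be the holonomy of $\cH\otimes\R_\lambda$. It equals $e^{2\pi\ii(s-\lambda)/V}$ near $\lambda$ and $1$ on $W_\lambda$. Because $\nabla\cP=O(1/r)$ and $\cP(\nabla\cP)\cP=0$, we have $[\mathbf h,\cP]=O(1/r)$, and the holonomy of $\E\otimes\R_\lambda$ is $\cP\mathbf h\cP+O(r^{-2})$. Let $Y$ be a normalized model solution at $\lambda$, or a unit vector of $W_\lambda$. Then $\|(\mathbf h-1)Y\|=O(1/r)$, and different model solutions are pointwise orthogonal. Hence
\[
\cP(\mathbf h-1)\cP Y=\cP(\mathbf h-1)Y+O(r^{-3/2})=\la Y,(\mathbf h-1)Y\ra\cP Y+o(1/r).
\]
The mean of $z$ for the density $z^{|m|-1}e^{-2z}$ is $|m|/2$, so $\la Y,(\mathbf h-1)Y\ra=\pi\ii m/\ell r+O(r^{-2})$. Taken over all $\lambda$, these approximate eigenvectors form an almost orthonormal basis of $\E_x$. They therefore account for all eigenvalues, with multiplicities.
\end{proof}

\section{Down Transform}

Let $\E$ be any instanton with $\Lambda(\E)\subset\Lambda$. For every $s$, including $s\in\Lambda$, put $E_s=\Ker_{L^2}D_s^\dagger$. We construct a bow solution $\Down(\E)$ on these spaces.

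\subsection{Nahm and Bifundamental Data}
Away from $\Lambda$ we follow \cite{CLS3} and set $\Xi=\Pi\xi\Pi$ for every column. Let $\Psi(x)$ and $v_\xi(x)$ be the integral kernels of $\Pi$ and $v_\xi=\Pi\xi'G$. The two interval components form a row $v(x,s)$, which is the kernel of $\Pi_sG_s$. By Lemma~\ref{gap}, all products below are defined on exponentially decaying sections.

\begin{prop}\label{away}
Away from $\Lambda$, we have $\D^\dagger v=0$, equations \eqref{star} and \eqref{harm} hold, and so do the equations (i) and (ii) of Definition~\ref{bow}.
\end{prop}
\begin{proof}
The equations \eqref{harm} are the kernel forms of $\Pi D=0$ and $v_\xi L=\Pi\xi'$. From \eqref{column} and \eqref{fierz} we get $[D,\xi^A]=2\xi'\epsilon^A$ and $[L,\xi]=2D^\dagger\xi'$. Hence
\begin{equation}\label{comm}
\Pi\xi^AD=-2\Pi\xi'\epsilon^A,\qquad GD^\dagger\xi'G=\tfrac12[\xi,G],\qquad v_\xi=\xi'G-\tfrac12D[\xi,G].
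\end{equation}
The first identity gives $\Xi^A\Pi-\Pi\xi^A=2v_\xi\epsilon^AD^\dagger$. Apply this to $I_a\epsilon_Ag$, for a test section $g$, and sum over $A$. The right side becomes $-4v_\xi\nabla_ag$, and the kernel form of the result is \eqref{star}.

Since $\xi^{c1\dagger}=-\xi^2$ and $\xi^{c2\dagger}=\xi^1$, the first identity also gives $\frac12\Pi\xi^{cA\dagger}D[\xi^c,G]=\Pi\xi'[\xi^{A\dagger},G]$. With the third identity we obtain
\[
\Xi^{cA\dagger}v_{\xi^c}-v_\xi\xi^{A\dagger}=\Pi\big((\xi^c)'\xi^{cA\dagger}-\xi'\xi^{A\dagger}\big)G,
\]
and likewise with $\xi$ and $\xi^c$ interchanged. On an interval the two right sides cancel, and the sum of the left sides is $(\D^\dagger v)_A$. On an edge the right sides are $\pm\ii\Pi\epsilon_AG$, because $bb^\dagger+b^cb^{c\dagger}=2t$. This is \eqref{edge}.

Differentiating $\D^\dagger v=0$ and using \eqref{star} shows that $\e_a\D^\dagger\D\e_a^\dagger\Psi=4\beta^\dagger v$ for each fixed $a$. By \eqref{weitz}, it follows that $\mathfrak m_j\Psi=0$ for each $j$. The values of $\Psi$ span $E_s$, so $\mathfrak m_j=0$.
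\end{proof}

\subsection{Fundamental Data}
Fix $\lambda\in\Lambda$. The next lemma replaces the asymptotic analysis of \cite[Sec.~3.2]{CLS3}.

\begin{lemma}\label{positive}
For $x\ne y$ and test spinors $f$, both $G_s(x,y)$ and $\Pi_sf\in L^2$ are continuous at $s=\lambda$. Near $\lambda$, the kernels $v(x,\cdot)$ and $\Psi(x,\cdot)$ are smooth functions of $x\in M^\circ$ with values in $L^2(ds)$. There is a smooth positive semidefinite kernel $K_\lambda$ on $M^\circ$, annihilated by $L_\lambda$ in each variable, such that
\begin{equation}\label{ode}
\big(-\p_s^2+|x-y|^2\big)G_s(x,y)=4v(x,s)^\dagger v(y,s)+K_\lambda(x,y)\,\delta_\lambda(s).
\end{equation}
The product $v^\dagger v$ includes the sum over the two interval components.
\end{lemma}
\begin{proof}
Let $g$ be a test section. By Hardy's inequality, $\nabla G_sg$ and $G_sg/r$ are bounded in $L^2$ uniformly in $s$. Any weak limit of $G_sg$ as $s\to\lambda$ therefore lies in $\dot H^1$ and solves $L_\lambda\phi=g$, so it equals $G_\lambda g$. Since $\|\nabla G_sg\|^2=\la g,G_sg\ra$, the gradients converge strongly. This gives the continuity of $\Pi_sf$. The continuity of $G_s(x,y)$ follows from local elliptic estimates.

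For $\kappa>0$, the operator $G^\kappa=(L+\kappa)^{-1}$ is smooth in $s$, even at $\lambda$. From $[L,X_a]=-2\nabla_a$ we get
\begin{equation}\label{double}
\begin{aligned}
[X_a,G^\kappa]&=-2G^\kappa\nabla_aG^\kappa,\\
[X_a,[X_a,G^\kappa]]&=8G^\kappa(1+\nabla_aG^\kappa\nabla_a)G^\kappa=4G^\kappa\tr_S(1-DG^\kappa D^\dagger)G^\kappa .
\end{aligned}
\end{equation}
The last expression is nonnegative, because $D^\dagger D=L$ implies $DG^\kappa D^\dagger\le1$. As $\kappa\to0$, the matrix elements of $G^\kappa$ between test sections converge boundedly to those of $G$. So
\[
-\p_s^2\la g,G_sg\ra+\la g,[x_j,[x_j,G_s]]g\ra
\]
is a nonnegative distribution in $s$, and hence a locally finite measure. Pairing with a cutoff in $s$ bounds its mass near $\lambda$ by $C\|g\|^2$, for $g$ supported in a fixed compact set. Away from $\lambda$, \eqref{double} holds with $\kappa=0$, so the density of this measure is $4|vg|^2$. Its mass at $\lambda$ defines a nonnegative form $K_\lambda$, which is minus the jump of $\p_sG_s$.

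We can write $L_\lambda g=L_sg+(s-\lambda)g_1+(s-\lambda)^2g_2$ with test sections $g_1,g_2$. Thus $\la L_\lambda g,G_sg'\ra$ is differentiable at $\lambda$. It follows that $K_\lambda$ is harmonic in each variable, and so is smooth.

Finally, $\Psi$ and $v$ are distributions on $M^\circ$ with values in the Hilbert space $L^2(ds)$, and they satisfy the elliptic equations \eqref{harm}. Elliptic regularity applies to such distributions, so both are smooth.
\end{proof}

Let $W_\lambda$ be the span of the sections $K_\lambda(\cdot,x)e$, where $e\in(\E\otimes\R_\lambda)_x$. Give it the inner product whose reproducing kernel is $4\pi^2K_\lambda$. We complete $v$ by the components
\[
v_\lambda(x)=\pi K_\lambda(\cdot,x),\qquad\text{so that}\qquad4\pi v_\lambda(x)^\dagger w=w(x),\quad K_\lambda=4v_\lambda^\dagger v_\lambda .
\]

\begin{prop}\label{fund}
The maps $\Pi_\lambda f\mapsto\lim_{s\to\lambda\pm}\Pi_sf$ embed $E_\lambda$ isometrically in $E_{\lambda\pm}$. The space $W_\lambda$ is finite dimensional, and
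\[
J^{A\dagger}w:=\frac1{2\pi}D_\lambda(\epsilon_Aw)\in E_\lambda\qquad(w\in W_\lambda).
\]
These data complete a bow solution $\Down(\E)$. The kernel $\Psi$ takes values in $\cS\otimes H$, and both $\D^\dagger v=0$ and \eqref{star} hold on the whole bow.
\end{prop}
\begin{proof}
By Proposition~\ref{away} and Lemma~\ref{pole}, the $T_j$ have the form \eqref{poles}. By \eqref{fierz}, the four equations \eqref{star} express $\nabla_s\Psi$ and $(T_j-x_j)\Psi$ as linear combinations of the $\nabla_av$, which lie in $L^2(ds)$. So $\Psi(x,\cdot)$ and $\Pi_sf$ are of class $H^1$ on each side of $\lambda$, and their limits are annihilated by $\rho^{\lambda\pm}$. By Lemma~\ref{positive}, $\|\Pi_sf\|\to\|\Pi_\lambda f\|$. This proves the first claim and shows that $\Psi$ takes values in $\cS\otimes H$. In particular $E_\lambda$ is finite dimensional, and each of its elements has the form $\Pi_\lambda f$.

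Let $\la\,,\ra'$ denote the inner product of $\cH$ with the $W$-components omitted. If $U$ vanishes on $\Lambda$, then $\la\D U,v\ra'=0$ by Proposition~\ref{away} and density. Now take $U=\chi(s)(\Pi_sf)\epsilon^A$, where $\chi$ is a cutoff near $\lambda$. Integration by parts shows that $\la\D U,v\ra'$ is $\ii$ times the jump of $\la U,v\ra$ at $\lambda$. By \eqref{double},
\[
G\Pi=G+\tfrac12I_a[X_a,G]D^\dagger .
\]
Only the term containing $\p_sG$ is discontinuous, so $G_s\Pi_sf$ jumps by $-\frac\ii2K_\lambda D_\lambda^\dagger f$. Therefore
\begin{equation}\label{jump}
\la\D U,v(x)\ra'=-\tfrac12\la f,D_\lambda\epsilon_AK_\lambda(\cdot,x)\ra .
\end{equation}
The left side vanishes when $\Pi_\lambda f=0$. Hence $D_\lambda(\epsilon_Aw)\in E_\lambda$ for all $w\in W_\lambda$. If these spinors vanish for both $A$, then $w$ is parallel. So $W_\lambda$ is finite dimensional.

The omitted term $\la J^A\Pi_\lambda f,v_\lambda(x)\ra$ cancels \eqref{jump}, and thus $\D^\dagger v=0$. The adjoint of the $\lambda$-component of \eqref{star} reads $\pi^{-1}\nabla_aw=\epsilon^AI_a^\dagger J^{A\dagger}w$. This holds because $\tr I_a^\dagger I_b=2\delta_{ab}$. The last paragraph of the proof of Proposition~\ref{away} now applies on the whole bow and gives the equation in (iii).
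\end{proof}

\subsection{Normalization}

\begin{prop}\label{norm}
We have $16\pi^2v(x)^\dagger v(x)=1$ for $x\in M^\circ$. The space $W_\lambda$ consists of all bounded harmonic sections of $\E\otimes\R_\lambda$, and $\|w\|^2$ is the limit of the mean of $|w|^2$ over $\{r=R\}$ as $R\to\infty$. For every test section $g$,
\begin{equation}\label{far}
rG_\lambda g-\tfrac12K_\lambda g\to0\qquad\text{uniformly as }r\to\infty .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{comm}, $4v_b^\dagger v_b=4G|b'|^2G-[b,G]^\dagger L[b,G]$. From \eqref{b} we compute $b^\dagger[L,b]=2\ii\nabla_0-2(\p_jt)\nabla_j$, and hence
\[
b^\dagger Lb=tL+Lt+4|b'|^2+2\ii\nabla_0 .
\]
For $b^c$ the last sign is reversed. Since $\p_sG=2\ii G\nabla_0G$, expanding the commutators gives
\begin{align*}
4v_b^\dagger v_b&=tG_{p+}+G_{p+}t-b^\dagger G_{p-}b-\p_sG_{p+},\\
4v_{b^c}^\dagger v_{b^c}&=tG_{p-}+G_{p-}t-b^{c\dagger}G_{p+}b^c+\p_sG_{p-}.
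\end{align*}
Let $y$ be obtained from $x$ by flowing along $Z_1$ for time $d$. Identify the fibers by parallel transport, which is independent of $s$ on each interval. Integrate \eqref{ode} over the bow and add the edge terms. The derivatives $\p_sG$ cancel, and
\[
4v(x)^\dagger v(y)=d^2\int G_s(x,y)\,ds+\sum_\sigma\big(c_\sigma G_{p_\sigma-}(x,y)+\bar c_\sigma G_{p_\sigma+}(x,y)\big),
\]
where $c_\sigma=t(x)+t(y)-b(x)^\dagger b(y)$. The real part of $c_\sigma$ is $\frac12|b(x)-b(y)|^2\sim d^2/4t_\sigma$. Its imaginary part is $O(d^2)$, since $b^\dagger\nabla_1b$ is real. Also $d^2G_s(x,y)\to(4\pi^2V)^{-1}$ boundedly in $s$. As $d\to0$, the right side tends to $(\ell+\sum1/2t_\sigma)/(4\pi^2V)=1/4\pi^2$. This is the first claim. It shows that $K_\lambda$ is bounded, so the elements of $W_\lambda$ are bounded and extend smoothly over the $\nu_\sigma$.

Now keep $y$ in a compact subset of $M^\circ$ and let $d=|x-y|\to\infty$. Pair \eqref{ode} with $\chi(s)e^{-d|s-\lambda|}$ to obtain
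\[
|2d\,G_\lambda(x,y)-K_\lambda(x,y)|\le4\|v(x)\|\,\|\chi e^{-d|s-\lambda|}v(y,\cdot)\|_{L^2(ds)}+O(e^{-cd}).
\]
The right side tends to zero, which proves \eqref{far}.

Let $h$ be a bounded harmonic section. The mean of $|h|^2$ over $\{r=R\}$ has derivative $(2\pi R)^{-2}\int_{r<R}\sum|\nabla_ah|^2\mu$. So it increases to a limit $\|h\|_\infty^2$, which defines a positive definite inner product, and $\int_{r<R}\sum|\nabla_ah|^2\mu=o(R)$. For large $R$ we have $\la h,g\ra=\la L(\eta_Rh),G_\lambda g\ra$. The term containing $\nabla\eta_R\cdot\nabla h$ tends to zero by the Cauchy--Schwarz inequality. By \eqref{far}, the other term gives in the limit
\[
\la h,g\ra=4\pi^2\la h,K_\lambda g\ra_\infty .
\]
Thus $4\pi^2K_\lambda$ is the reproducing kernel of the space of all bounded harmonic sections with this inner product, and that space is $W_\lambda$.
\end{proof}

\section{Completeness and Uniqueness}

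\subsection{Completeness}

\begin{theo}\label{complete}
$\Down(\E)$ is nondegenerate, and $4\pi v$ is an isomorphism of instantons from $\E$ to $\Up(\Down(\E))$.
\end{theo}
\begin{proof}
Suppose $q_y(u)=0$. The lines $\R_s|_y$, with $T_j=y_j$ and $B=b(y)$, form a bow solution with no $\lambda$-points. Let $\D^y$ be its Dirac operator. The vanishing of $q_y(u)$ gives $\D_x(uU)=u\D_x^yU$ for all $U$. So $u^\dagger v(x)\in\Ker(\D_x^y)^\dagger$, which is zero for large $|x|$ by Lemma~\ref{conc}. Thus for $s\notin\Lambda$ the section $G_su(s)$ has compact support, and so does the harmonic spinor $u(s)$. By unique continuation, $u=0$.

Let $\hat\E=\Up(\Down(\E))$, with associated maps $\hat v,\hat\Psi,\hat\psi$. By Propositions~\ref{fund} and~\ref{norm}, $4\pi v$ embeds $\E$ isometrically in $\hat\E$. By \eqref{star}, $\nabla v$ lies in the range of $\D$, so the embedding is parallel. It therefore extends over the $\nu_\sigma$, and $\hat\E=\E\oplus\E''$ as instantons.

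Differentiating $\D^\dagger v=0$ gives $\Psi=4\G\beta^\dagger v$. This says that the inclusion of $E_s$ in $L^2$ is the $\E$-component of $\hat\psi(s)$. Both maps are isometric, by Proposition~\ref{up}. Hence $\hat\Psi$ vanishes on $\E''$, and so does $\beta^\dagger$.

Consequently $\E''$ lies in $\bigoplus_\lambda W_\lambda\otimes\R_\lambda^{-1}$, and by \eqref{star} it is a parallel subbundle. The holonomy around a distant fiber acts on these summands by distinct scalars. So $\E''=\bigoplus W''_\lambda\otimes\R_\lambda^{-1}$ for fixed subspaces $W''_\lambda\subset W_\lambda$. For $w\in W''_\lambda$, orthogonality to $\E$ means that $w(x)=4\pi v_\lambda(x)^\dagger w=0$ for all $x$. Hence $\E''=0$.
\end{proof}

\subsection{Uniqueness}

\begin{theo}\label{unique}
If $\B$ is nondegenerate, then $\Down(\Up(\B))$ is isomorphic to $\B$.
\end{theo}
\begin{proof}
Let $\E=\Up(\B)$. By Proposition~\ref{asym}, $\Down(\E)$ is defined, and we mark its data with primes. Proposition~\ref{up} gives isometric embeddings $\iota=\psi(s):E_s\to E'_s$. For $w\in W_\lambda$, the section $\iota w=4\pi v_\lambda^\dagger w$ is bounded, and it is harmonic by \eqref{harm}. Its pointwise norm $|\cP w|$ tends to $|w|$ by Proposition~\ref{asym}. By Proposition~\ref{norm}, $\iota$ embeds $W_\lambda$ isometrically in $W'_\lambda$, and $\iota^\dagger v'_\lambda=v_\lambda$.

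Away from $\Lambda$, the operator $L$ sends both $v_\xi$ and $\iota^\dagger v'_\xi$ to $(\beta\Psi)_\xi$. Both tend to zero at infinity, by Lemmas~\ref{conc} and~\ref{gap}, so they agree by the maximum principle. Thus $\iota^\dagger v'=v$. Since $4\pi v$ and $4\pi v'$ are both isometric, $v'=\iota v$. The values of $v'$ span $W'_\lambda$ by definition, and they span $E'_s$ for $s\notin\Lambda$ because $G_s$ is injective. So $\iota$ is unitary on these spaces, and $\Psi'=\iota\Psi$.

Comparing \eqref{star} for the two solutions gives $(\D'\iota-\iota\D)\e_a^\dagger\Psi=0$ for all $a$. The values of $\Psi$ span every $E_s$, including $E_\lambda$, by Proposition~\ref{up}. The interval and edge components show that $\iota$ intertwines $\nabla_s$, $T_j$ and $B$. Letting $s\to\lambda\pm$ in $\Psi'=\iota\Psi$ shows that $\iota$ identifies $E_\lambda$ with $E'_\lambda$, compatibly with both embeddings. The $\lambda$-component then shows that it intertwines $J$.
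\end{proof}

\section{Isometry}\label{isometry}

Fix a nondegenerate $\B$ and let $(\E,A)=\Up(\B)$. Let $T_A$ be the space of $L^2$ one-forms $\alpha$ with values in the skew-Hermitian endomorphisms of $\E$ that satisfy $d_A^*\alpha=d_A^+\alpha=0$. It is preserved by the complex structures of $M$. All norms of matrices are Hilbert--Schmidt norms.

Let $\mathcal V$ be the real Hilbert space of variations $(\dot T_a,\dot B,\dot Q)$, with $\dot T_a$ Hermitian and with the norm of \cite{CLS3}. We identify a variation with the induced variation $\dot\D$ of $\D$:
\[
\|\dot\D\|^2=\int\sum_a|\dot T_a|^2ds+\sum_\sigma|\dot B_\sigma|^2+\sum_\lambda|\dot Q_\lambda|^2 .
\]
The operator $\dot\D$ is parallel over $M$, and the quaternions act by $\dot\D\mapsto\dot\D\e_a$.

Let $\mathfrak g$ consist of the skew-Hermitian $H^1$ sections $\phi$ of $\End E$ with $\phi(\lambda+)=\phi(\lambda-)\in\End E_\lambda$, acting by zero on the $W_\lambda$. These are the infinitesimal gauge transformations that fix the $W_\lambda$ and the terminating spaces. The tangent space $T_\B$ of the hyperk\"ahler quotient is the orthogonal complement in $\mathcal V$ of all $[\phi,\D]\e_a$ with $\phi\in\mathfrak g$.

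We need a second description of $T_\B$. Write $\mathsf M=\D^\dagger\dot\D=\mathsf M_a\e_a^\dagger$. Expanding gives
\[
\la u,(\mathsf M_0-\mathsf M_0^\dagger)u'\ra=\la\dot\D,[u'u^\dagger,\D]\ra,
\]
where the inner product of $\mathcal V$ is extended complex bilinearly. The products $u'u^\dagger$ span a dense subspace of $\mathfrak g\otimes\IC$. Applying this to each $\dot\D\e_a$ shows that $\dot\D\in T_\B$ exactly when all four $\mathsf M_a$ are Hermitian. For $a=0$ this is the gauge condition. For $a\ne0$ these are the linearized bow equations, by \eqref{weitz}.

\subsection{Up}
The differential of the Up transform is the mixed component of the curvature of $\cP$, taken in the directions $\dot\D$ and $Z_a$:
\begin{equation}\label{U}
(\U\dot\D)_a=\cP(\beta\e_a\G\dot\D^\dagger-\dot\D\G\e_a^\dagger\beta^\dagger)\cP=4\pi^2\big((\dot\D\e_a^\dagger\Psi)^\dagger v-v^\dagger\dot\D\e_a^\dagger\Psi\big).
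\end{equation}
Since $v$ is bounded and each $\psi(s)$ is isometric, the second expression shows that $\U$ is bounded from $\mathcal V$ to $L^2$. The first shows that $\U$ carries the quaternionic action to the complex structures of $M$, and that
\begin{equation}\label{gauge}
\U[\phi,\D]=-d_A(\cP\phi\cP).
\end{equation}
If $\dot\D\in T_\B$, then $(\D+\theta\dot\D)^\dagger(\D+\theta\dot\D)$ commutes with the quaternions modulo $\theta^2$. The curvature formula in Proposition~\ref{up} gives $d_A^+\U\dot\D=0$. Applying this to $\dot\D\e_j$ gives $d_A^*\U\dot\D=0$ as well. So $\U T_\B\subset T_A$.

\begin{theo}\label{isom}
The map $\frac1{2\pi}\U:T_\B\to T_A$ is an isometric isomorphism.
\end{theo}

We compare the norms in Sec.~\ref{norms} and prove surjectivity in Sec.~\ref{onto}.

\subsection{The Norm Comparison}\label{norms}
For $\dot\D\in T_\B$, put $\mathfrak c=\tr_\cS\dot\D^\dagger\dot\D$ and $\mathfrak p=\tr_\cS\dot\D^\dagger\cP\dot\D$. We claim that
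\begin{equation}\label{corrigan}
2\sum_a|(\U\dot\D)_a|^2=L\Tr\G(\mathfrak c+\mathfrak p).
\end{equation}
On $\IR^4$ this is Corrigan's formula \cite{Osb,DHKM}, which was applied to calorons in \cite{Kra}. Here $\Tr\G\mathfrak c$ is defined through the continuous kernel $\G(s,s)$. Every other trace below contains a factor of finite rank.

The operators $\mathsf N$, $\mathsf M$ and $\mathsf O=\beta^\dagger\dot\D=-\nabla_0\mathsf M$ have Hermitian components. Let $\mathsf Y=\beta^\dagger\cP\dot\D=\mathsf O-\mathsf N^\dagger\G\mathsf M$, with components $\mathsf Y_a$. By \eqref{U} and \eqref{fierz},
\[
\sum_a|(\U\dot\D)_a|^2=4\Tr(\mathfrak p\G\mathfrak b\G)+8\re\Tr(\G\mathsf Y_a\G\mathsf Y_a).
\]
From Proposition~\ref{up} and its proof,
\begin{gather*}
\nabla_a\G=2\G\mathsf N_a\G,\qquad\nabla_a\cP=\D\G\e_a^\dagger\beta^\dagger\cP+\cP\beta\e_a\G\D^\dagger,\\
L\cP=4\beta\G\beta^\dagger\cP+4\cP\beta\G\beta^\dagger-4\D\G\mathfrak b\G\D^\dagger .
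\end{gather*}
We also have $2\mathsf M_a\G\mathsf M_a=\mathfrak c-\mathfrak p$ and $\mathsf N_a\G\mathsf M^\dagger\e_a^\dagger=(\mathsf O_a-\mathsf Y_a)\e_a$. Therefore
\begin{align*}
\Tr\big((L\G)(\mathfrak c+\mathfrak p)\big)&=4\Tr\big((\mathfrak c+\mathfrak p)\G\mathfrak b\G\big),\\
\Tr(\G L\mathfrak p)&=16\re\Tr(\G\mathsf O_a\G\mathsf Y_a)-4\Tr\big((\mathfrak c-\mathfrak p)\G\mathfrak b\G\big),\\
-2\Tr(\nabla_a\G\,\nabla_a\mathfrak p)&=-16\re\Tr\big(\G(\mathsf O_a-\mathsf Y_a)\G\mathsf Y_a\big).
\end{align*}
The sum of these three lines is \eqref{corrigan}.

By \eqref{coercive}, \eqref{diag} and dominated convergence,
\[
r\Tr\G\mathfrak c\to\int\sum|\dot T_a|^2ds+\sum|\dot B_\sigma|^2+\tfrac12\sum|\dot Q_\lambda|^2 .
\]
Next, $\Tr\G\mathfrak p=\Tr(\cP\dot\D\G\dot\D^\dagger)$, and $r\dot\D\G\dot\D^\dagger$ is bounded by \eqref{coercive}. By Proposition~\ref{asym} we may replace $\cP$ by the projection onto $\mathcal K_x$. A normalized model solution $Y$ contributes at most $C(\int|\dot T||Y|)^2$ to $r\Tr\G\mathfrak p$. This tends to zero, because $|Y|\to0$ weakly in $L^2$. By \eqref{diag}, the contribution of $W_\lambda$ tends to $\frac12|\dot Q_\lambda|^2$. Hence $r\Tr\G(\mathfrak c+\mathfrak p)\to\|\dot\D\|^2$, and \eqref{flux} gives
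\[
\|\U\dot\D\|^2=4\pi^2\|\dot\D\|^2 .
\]

\subsection{Down}\label{onto}
Let $\alpha\in T_A$ be orthogonal to $\U T_\B$. We show that $\alpha=0$, which completes the proof of Theorem~\ref{isom}. We identify $\B$ with $\Down(\E)$ and put $\hat\alpha=I_b\alpha_b$. As in \cite{BvB}, we use the fact that the differentials of Up and Down are adjoint.

\emph{Step 1: $\alpha$ is orthogonal to $\U\mathcal V$.} For $\phi\in\mathfrak g$, the section $\cP\phi\cP$ tends to zero at infinity by Proposition~\ref{asym}. Its gradient is in $L^2$ by \eqref{gauge}, so it lies in $\dot H^1$. Hence $\U[\phi,\D]$ is orthogonal to $T_A$. The same holds for $\U([\phi,\D]\e_a)$, and the claim follows because $\U$ is bounded.

\emph{Step 2: the Down data are stationary.} The form $\alpha$ is bounded, by local elliptic estimates. So for $s\notin\Lambda$ the harmonic spinors of $A+\theta\alpha$ depend smoothly on $\theta$. Identify them by parallel transport in $\theta$, and let a dot denote the derivative at $\theta=0$. Then $\dot\psi=-DG\hat\alpha^\dagger\psi$. For each column $\xi$, and also for $\xi=\lambda$, put
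\[
R_\xi^A=\int v_\xi\,(\hat\alpha^\dagger\psi)^A\mu .
\]
By \eqref{comm}, the derivative of $\Xi=\psi^\dagger\xi\psi$ is $2(R_\xi-(R_{\xi^c})^c)$. By \eqref{U}, the inner product of $\alpha$ with the image under $\U$ of an arbitrary variation $(\delta\Xi,\delta J)$ is
\[
8\pi^2\re\Big(\sum_{\text{pairs }(\xi,\xi^c)}\la R_\xi-(R_{\xi^c})^c,\delta\Xi\ra+\sum_\lambda\la R_\lambda,\delta J\ra\Big).
\]
So Step 1 shows that $\dot\Xi=0$ for every column and $R_\lambda=0$ for every $\lambda$.

\emph{Step 3: an equation on the bow.} For every $s$, put $\Upsilon(\cdot,s)=(G_s\hat\alpha^\dagger\psi(s))^\dagger$. This is defined because $\hat\alpha^\dagger\psi(s)$ is integrable and $O(V)$. Then $L\Upsilon=\e_b^\dagger\Psi\alpha_b$, and $\dot\Psi=-\e_b\nabla_b\Upsilon$ away from $\Lambda$.

The connection $A+\theta\alpha$ is anti-self-dual modulo $\theta^2$, so the algebraic identities of Proposition~\ref{away} may be differentiated. Using Step 2 and $\nabla_b\alpha_b=0$, we get, away from $\Lambda$,
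\begin{equation}\label{lin}
\D^\dagger\dot v=0,\qquad4(\nabla_b\dot v-v\alpha_b)=\D\e_b^\dagger\dot\Psi,\qquad L\dot v+2(\nabla_bv)\alpha_b=\beta\dot\Psi .
\end{equation}
By \eqref{beta} and \eqref{star}, $L(\D\Upsilon)=4(\nabla_bv)\alpha_b-2\beta\dot\Psi=-2L\dot v$. Both $\D\Upsilon$ and $\dot v$ decay at infinity, so
\[
\dot v=-\tfrac12\D\Upsilon,\qquad\text{and hence}\qquad\cL\Upsilon=0\quad\text{away from }\Lambda .
\]

\emph{Step 4: $\Upsilon=0$.} We have $\Upsilon(x,s)=\int\Psi(y,s)\hat\alpha(y)G_s(y,x)\,\mu$. By Proposition~\ref{up} the integrand is $O(|y|^{-5/2}|\alpha|)$ at infinity, uniformly in $s$. By dominated convergence, $\Upsilon(x,s)\to\Upsilon(x,\lambda)$ as $s\to\lambda\pm$.

Let $u$ be the difference between $\Upsilon(x)$ and the minimizer of $q_x$ in $\cS\otimes H_x$ with the same values on $\Lambda$. Then $\cL u=0$ away from $\Lambda$, and $u$ tends to zero at $\Lambda$. The energy of $u$ on an arc $[s_1,s_2]$ disjoint from $\Lambda$ is $\frac12\p_s|u|^2\big|_{s_1}^{s_2}$. This is nonpositive for suitable $s_1,s_2$ arbitrarily close to consecutive points of $\Lambda$. So $u=0$. Thus $\Upsilon$ takes values in $\cS\otimes H$, it is smooth in $x$, and $\cL\Upsilon=\sum_\lambda\zeta_\lambda\delta_\lambda$ for smooth sections $\zeta_\lambda$ over $M$.

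Consider
\[
L(\cL\Upsilon)=\cL(L\Upsilon)-2(\nabla_a\cL)\nabla_a\Upsilon+(L\cL)\Upsilon .
\]
Near $\lambda$, every term on the right is an $L^2$ function of $s$. Indeed, there $\cL\Psi=4v$, $\nabla_0\cL=-2T_0$, $\nabla_j\cL=-2(T_j-x_j)$ and $L\cL=-8$. The left side is $(L\zeta_\lambda)\delta_\lambda$. Hence $\zeta_\lambda$ is harmonic.

Cutoffs of $e^{-r|s-\lambda|}$ have energy $O(r)$. Using them both as competitors for the minimizer and as test sections gives $|\zeta_\lambda|\le Cr\sum_{\lambda'}|\Upsilon(\cdot,\lambda')|$ for large $r$. The components of $\Upsilon(\cdot,\lambda')^\dagger$ have the form $G_{\lambda'}g$ with $g\in L^1$, and $R_{\lambda'}=0$ says that $K_{\lambda'}g=0$. The kernel $K_{\lambda'}$ is bounded, and the mean of $r|G_{\lambda'}(x,y)|$ over $R<r<2R$ is bounded uniformly in $R$ and $y$. So \eqref{far} extends by density to $g\in L^1$, as convergence in the mean over these annuli. The means of the subharmonic function $|\zeta_\lambda|$ therefore tend to zero. Hence $\zeta_\lambda=0$ for all $\lambda$, and $\Upsilon=0$.

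\emph{Step 5: $\alpha=0$.} Now $\dot v=0$ and $\dot\Psi=0$. By \eqref{lin}, $v_\xi\alpha_b=0$ for every column $\xi$. Hence $\Psi\alpha_b=4\G\beta^\dagger v\alpha_b=0$, and \eqref{star} gives $\alpha_b\nabla_aw=0$ for all $a,b$ and all $w\in W_\lambda$. The equations $d_A^*\alpha=d_A^+\alpha=0$ say that $D^\dagger\hat\alpha=0$. So the $L^2$ spinor $\hat\alpha\epsilon_Aw$ is annihilated by $D_\lambda^\dagger$ and lies in $E_\lambda$. But $R_\lambda=0$ says that it is orthogonal to $E_\lambda$. Therefore $v_\lambda\alpha_b=0$ as well. Since $v$ is injective, $\alpha=0$. \qed

\subsection{Monopoles}
A monopole on $\IR^3$ is a unitary connection with a Hermitian endomorphism $\Phi$ satisfying $F=\ii*\nabla\Phi\in L^2$. By \emph{Nahm data on the line} we mean the data (i) and (iii) of Definition~\ref{bow} over $\IR$, with $E=0$ outside a bounded interval. We disregard points $\lambda$ at which $W_\lambda$ and both terminating spaces vanish.

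\begin{coro}\label{mono}
The Nahm transform is a bijection between isomorphism classes of Nahm data on the line and of monopoles on $\IR^3$, with arbitrary symmetry breaking. Its differential maps $T_\B$ onto the $L^2$ solutions of the linearized equations in Coulomb gauge, and
\[
\int_{\IR^3}\big(|\dot A|^2+|\dot\Phi|^2\big)=2\pi\|\dot\D\|^2 .
\]
\end{coro}
\begin{proof}
The function $|\Phi|$ is subharmonic with $L^2$ gradient, so it is bounded. Take $k=0$ and $\ell>4\sup|\Phi|$, and regard the monopole as an instanton with $\nabla_0=\ell\p_\tau-\ii\Phi$. The Fourier modes of $D_s$ are $I_j\nabla_j+\ii(u-\Phi)$ with $u\in s+\ell\IZ$. For $|u|>\sup|\Phi|$ these operators are injective and Fredholm. They are invertible for large $|u|$, and hence for all such $u$. So $E=0$ near $s=\ell/2$.

Conversely, Nahm data on the line give a bow solution for large $\ell$. It is nondegenerate, because $q_x(u)=0$ forces $|u|$ to be constant. If we cut the circle at $\ell/2$, then $\D_x$ is independent of $\tau$. So its Up transform comes from a monopole, with $\Phi=\cP s\cP$. An isomorphism of two such instantons intertwines the holonomies $e^{2\pi\ii\Phi/\ell}$, hence the fields $\Phi$, and so is an isomorphism of monopoles. Theorem~\ref{main}(a) gives the bijection.

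The same vanishing argument, applied to $\operatorname{ad}\Phi$, shows that the elements of $T_A$ are independent of $\tau$. Theorem~\ref{isom} now gives the last claim, after dividing by $\int d\tau=2\pi$.
\end{proof}

\appendix
\section{Quaternion Identities}\label{quat}
The $I_j$ are skew-Hermitian, with $I_j^2=-1$ and $I_1I_2=I_3$. Let $\epsilon_A$ be the standard basis of $S$ and $\epsilon^A$ the dual basis of rows. Inner products are antilinear in the first argument. For $Y\in\End S$ and $z\in S$,
\begin{equation}\label{fierz}
I_aYI_a^\dagger=I_a^\dagger YI_a=2\tr Y,\qquad I_a\,(I_a^\dagger z)^A=2z\epsilon^A,\qquad I_a^\dagger I_b^\dagger I_a^\dagger=-2I_b .
\end{equation}
The $\e_a$ satisfy the same relations. The charge conjugate of a column of operators $z=(z^1,z^2)^T$ is $z^c=(-z^{2\dagger},z^{1\dagger})^T$. It commutes with the $I_a$ and satisfies $z^{cc}=-z$. For two such columns,
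\begin{equation}\label{conj}
z^{cA\dagger}w^{cA'}=\big(\tr_S(zw^\dagger)-zw^\dagger\big)^{A'A}.
\end{equation}

\section{Poles of Nahm's Equations}
The gradient flow in the following proof is Kronheimer's \cite{Kro}.

\begin{lemma}\label{pole}
Every solution of Nahm's equations on $(0,\delta)$ has the form $T_j=-\ii\rho_j/2s+O(1)$ near $0$ in a parallel frame, where $[\rho_1,\rho_2]=2\rho_3$ and cyclically. By reflection, the same holds on $(-\delta,0)$.
\end{lemma}
\begin{proof}
Put $N_j=\ii T_j$ and $\varphi(N)=\la N_1,[N_2,N_3]\ra$. The equations read $N'=-\operatorname{grad}\varphi$, so $f=|N|^2$ satisfies $f''=6|N'|^2$. A null vector $z\in\IC^3$ can be written as $z=z\times w$, and then $(z\cdot N)'=[w\cdot N,z\cdot N]$. So the spectrum of $z\cdot N$ is constant.

It follows that $|N'|\ge c|N|^2$ wherever $|N|$ is large. Otherwise a limit of $N/|N|$ would be a nonzero commuting skew-Hermitian triple for which every such $z\cdot N$ is both normal and nilpotent, which is impossible. Hence $f''\ge cf^2-C$. Comparison with the supersolution $C'(1+(s-s_1)^{-2}+(s_2-s)^{-2})$ on $(s_1,s_2)$ gives $f=O(s^{-2})$.

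As a function of $u=-\log s$, the triple $n=sN$ is therefore a bounded gradient trajectory of the polynomial $\varphi(n)-\frac12|n|^2$. By {\L}ojasiewicz's theorem it converges to a critical point. The critical points are the triples $\rho/2$ with $\rho$ as in the statement. Decompose the matrices under $\rho$ into summands of spin $j$. On the parts of spin $j+1$, $j$ and $j-1$ in the tensor product with $\IR^3$, the linearized flow has eigenvalues $-j-1$, $0$ and $j$. The kernel has the dimension of the conjugation orbit of $\rho$. So this orbit is a nondegenerate critical manifold, and the convergence is exponential.

The linearization is symmetric and has no eigenvalue in $(-1,0)$, and the remainder is quadratic. Repeated variation of constants therefore improves the rate to $n-\rho/2=O(e^{-u})=O(s)$.
\end{proof}

\end{document}
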